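# Normalised actions and the spectral sequence of a tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandis proved that the homotopy spectral sequence of a tower of fibrations lives in a homological category, obtained from group actions on pointed sets as a category of fractions. We give a short proof, based on describing the morphisms of this category as plain mappings. Each such mapping is represented by a terminal span, which yields the universal property. The exactness properties reduce to elementary facts about blocks of imprimitivity.

## 0. Introduction

The homotopy sequence of a fibration ends with a group action and two pointed sets. The spectral sequence of a tower of fibrations (Bousfield and Kan [BK], IX.4) inherits this irregular border. Grandis [G1] showed that it nevertheless comes from a couple in one *homological category*, a localisation **Nac** of the category **Act** of actions. For path-connected spaces, a localisation **Ngp** of the category of pairs of groups is sufficient.

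In [G1] each localisation is built by enlarging the given category with 'quasi-homomorphisms' and dividing by a congruence. The universal property is proved with free groups and a normal subgroup that compares congruent maps. The derived couples are then obtained from a general theorem, quoted from earlier work.

Our proof uses none of these tools. We take a morphism (X, S) → (Y, T) of **Nac** to be a pointed mapping f: X → Y such that

*for every s ∈ S there is some t ∈ T with f(xs) = f(x)t for all x ∈ X.*

The pairs (s, t) satisfying this equation form a group. Working with this whole group, we have no representatives to choose and no congruence to check. One argument covers both localisations, and the derived couples can be computed on elements. The only result assumed is the classical homotopy sequence of a fibration.

The theorem and its setting are due to Grandis, who develops the general theory in the book [G2]. Our comparison is with the proof in [G1], cited by the numbering of its arXiv version. The normal subobjects of an action are determined in [G1], 5.2; we handle them as the classical blocks of permutation groups [Wi]. The transitive case has a forerunner in Lavendhomme's homogeneous spaces [La]. Replacing a choice with the collection of all choices is the idea of Makkai's saturated anafunctors [Mk], and is also found in Noohi's butterflies [No]. The final computation on elements follows Massey [Ms] and [BK]. Non-abelian couples have recently been studied in other settings: in a topos by Déglise and Pawar [DP], and in semi-abelian categories by Afsa [Af].

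*Outline*. Section 1 gives the definitions and the statement. Section 2 proves that our categories are homological. Section 3 proves that they are categories of fractions, and identifies them with those of [G1]; one definition of [G1] needs a correction, explained in 3.3. Section 4 constructs the spectral sequence.

Sets and groups are small. Groups are written multiplicatively and act on the right.

## 1. Homological categories and couples

This section contains the definitions of [G1] needed to state the theorem.

**1.1. Homological categories.** Consider a category with an ideal of *null* morphisms. The ideal is assumed to be *closed*: each null morphism factors through a null identity. The *kernel* of f is the universal morphism m such that fm is null, and the *cokernel* is dual. If these always exist, the category is *semiexact*.

Kernels are called *normal monos* and cokernels *normal epis*. A morphism is *exact* if it is a normal epi followed by a normal mono. A semiexact category is *homological* if:

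(a) normal monos are closed under composition, and so are normal epis;

(b) qm is exact whenever q is a normal epi and m is a normal mono with m ≥ ker q.

It is *pointed* if it has a zero object and the null morphisms are the zero morphisms.

**1.2. Exactness and modularity.** The *normal image* of f is nim f = ker cok f. Capitals, as in Ker f and Nim f, denote the corresponding objects. A sequence (f, g) is *exact* if nim f = ker g, and *short exact* if f = ker g and g = cok f. A functor is *left exact*, *right exact*, *exact* or *short exact* if it preserves, respectively, kernels, cokernels, both, or short exact sequences.

Normal subobjects have direct and inverse images, $f_*m = \operatorname{nim}(fm)$ and $f^*n = \ker((\operatorname{cok} n)f)$. One calls f *left modular on* m if $f^*f_*m = m \vee \ker f$, and *right modular on* n if $f_*f^*n = n \wedge \operatorname{nim} f$.

**1.3. Couples.** A *quasi-exact couple* has objects $D_{np}$ (n ≥ 0) and $E_{np}$ (n ≥ 1), for p ∈ ℤ, linked by sequences

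(1) $\quad \cdots \to E_{n+1,p} \xrightarrow{\partial} D_{n,p-1} \xrightarrow{u} D_{np} \xrightarrow{v} E_{np} \to \cdots \to E_{1p} \xrightarrow{\partial} D_{0,p-1} \xrightarrow{u} D_{0p}.$

The requirements are:

(a) these sequences are exact;

(b) the iterates $u^r$ are exact morphisms in each degree n ≥ 1;

(c) v is left modular on each $\operatorname{Ker} u^r$, and ∂ is right modular on each $\operatorname{Nim} u^r$.

In an *exact couple*, n ranges over ℤ and (b) is required in every degree. A couple *of type* r is defined in the same way, with v lowering p by r − 1. The r-th *derived couple* is to be a couple of type r, with objects

(2) $\quad D^r = \operatorname{Nim} u^{r-1}, \qquad E^r = \partial^*(\operatorname{Nim} u^{r-1}) \,/\, v_*(\operatorname{Ker} u^{r-1}),$

and the induced morphisms described in 4.2.

**1.4. The goal.** The categories **Act**, **Nac**, **Gp**₂, **Ngp**, the functor P and the class Σ are defined in 2.1. We prove the following statement, which assembles the result of [G1] (4.2, 4.5, 4.6, 5.4, 6.1–6.5).

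**Main Theorem.** (a) These four categories are homological, and **Nac** and **Ngp** are pointed. Groups form a full subcategory of **Ngp**, and every group homomorphism is exact in **Ngp** and **Nac**.

(b) The functors P: **Act** → **Nac** and P: **Gp**₂ → **Ngp** are exact and bijective on normal subobjects. Each is universal among the functors that invert Σ. Each is also universal among such functors into semiexact categories that are exact, or left exact, or right exact, or short exact.

(c) The homotopy sequences of a tower of fibrations of pointed spaces form a quasi-exact couple in **Nac**. If the spaces are path-connected, they form an exact couple in **Ngp**. In both cases all the derived couples exist, are of the same kind, and give a spectral sequence.

## 2. Actions and blocks

We treat **Act** and **Nac** together, since kernels and cokernels are given by the same formulas in both.

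**2.1. Two categories of actions.** An *action* (X, S) is a pointed set X on which a group S acts. The base point o need not be fixed, and its stabiliser is written S₀. Given another action (Y, T) and a pointed mapping f: X → Y, let

(1) $\quad \Gamma_f = \{(s,t) \in S \times T \mid f(xs) = f(x)t \text{ for all } x \in X\}.$

This is a subgroup of S × T (for inverses, replace x with xs⁻¹). If $(s,t) \in \Gamma_f$, we call t a *companion* of s. The categories **Act** and **Nac** both have the actions as objects.

- A morphism of **Act** is a pair (f, φ), where φ: S → T is a homomorphism taking each s to a companion.
- A morphism of **Nac** is a pointed mapping f for which each s has a companion.

In either category a morphism is *null* if f is constant. The functor P: **Act** → **Nac** forgets φ.

Let Σ be the class of the (f, φ) with f bijective and φ surjective. Up to isomorphism, these are the projections (X, S) → (X, S/N), where N is a normal subgroup acting trivially. *The functor P inverts Σ*, because s is a companion of φ(s) for the mapping f⁻¹.

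We identify a transitive action with the canonically isomorphic action of S on the right cosets of S₀, and hence with the pair (S, S₀). These objects span full subcategories **Gp**₂ ⊂ **Act** and **Ngp** ⊂ **Nac**. The former is the usual category of pairs of groups: its morphisms are the homomorphisms φ with φ(S₀) ⊂ T₀.

A group is regarded as acting on itself by translations, with base point 1. A pointed set is regarded as an action of the trivial group.

**2.2. Blocks.** A *block* of (X, S) is a subset B containing o such that Bs = B whenever Bs meets B. Its stabiliser is

(1) $\quad S_B = \{s \mid Bs = B\} = \{s \mid os \in B\},$

and B will also stand for the action $(B, S_B)$. Both {o} and X are blocks.

Two translates Bs are equal or disjoint. Collapsing each translate to a point, and leaving the other points of X alone, gives an action X/B of the same group S. We thus have two morphisms of **Act**, and hence of **Nac**:

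(2) $\quad m_B: B \to X, \qquad q_B: X \to X/B, \qquad\text{with } q_B^{-1}(o) = B.$

**2.3. Lemma** (Blocks). (a) Intersections of blocks are blocks, and so are preimages of blocks under morphisms.

(b) The blocks of a block C of X are the blocks of X contained in C, with the same stabilisers.

(c) The blocks of X/B correspond, by image and preimage, to the blocks C ⊃ B of X. The image of C is the action C/B, and (X/B)/(C/B) = X/C.

**Proof.** (a) The case of intersections is immediate. Let f: X → Y be a morphism and C a block of Y. Suppose that x and xs lie in f⁻¹C, and let t be a companion of s. Then f(x) and f(x)t lie in C, so Ct = C. Hence, for every x′, we have f(x′s) ∈ C if and only if f(x′) ∈ C.

(b) This follows from the observation that, for any subset B ⊂ C,

(1) if Bs meets C, then $s \in S_C$.

(c) Since $q_B$ is surjective and S-equivariant, a subset of X/B is a block if and only if its preimage is, and the two have the same stabiliser. Let C ⊃ B be a block. By (1), the translates of B that meet C are its translates under $S_C$, and they lie in C. So C is the preimage of its image, and this image is C/B. Finally, the composite X → X/B → (X/B)/(C/B) collapses precisely the translates of C. □

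**2.4. Theorem.** The categories **Act**, **Nac**, **Gp**₂ and **Ngp** are homological, and their normal subobjects are the blocks. The functors P are exact and bijective on normal subobjects. **Nac** and **Ngp** are pointed.

**Proof.** We work in **Act** or **Nac**. Let f: X → Y be a morphism.

Suppose that a morphism g: W → X takes values in a block K. If s is a companion of an operator r of W, then os = g(or) ∈ K, so $s \in S_K$. Therefore g factors uniquely through $m_K$. For K = {o}, this shows that the null ideal is closed. For K = f⁻¹(o), it shows that $\ker f = m_K$.

Let B be the least block containing f(X), and let g: Y → W be a morphism. Then gf is null if and only if the block g⁻¹(o) contains B. In this case g is constant on each translate Bt, with value ow for any companion w of t. So g factors uniquely through $q_B$, with the same companions. Thus $\operatorname{cok} f = q_B$.

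In particular $m_B = \ker q_B$ and $q_B = \operatorname{cok} m_B$ for every block B, and these are all the normal monos and epis up to isomorphism. Axiom 1.1(a) now follows from 2.3(b) and (c). For blocks B ⊂ C, the morphism $q_Bm_C$ factors as C ↠ C/B ↣ X/B by 2.3(c), which is axiom 1.1(b). The claims on P hold because the formulas are the same in both categories.

Quotients of a transitive action are transitive, and so are its blocks, by 2.2.1. Hence everything restricts to **Gp**₂ and **Ngp**. In **Nac** and **Ngp**, every one-point action is a zero object. □

**2.5. Lemma** (Exactness). In **Nac**:

(a) a sequence (f, g) that is exact as a sequence of pointed sets is exact, and f is then right modular on every block;

(b) an exact morphism f with kernel K is left modular on every block B, and $f_*B = f(B \vee K)$;

(c) the morphisms between groups are the homomorphisms, and they are all exact; so is each orbit map S → (X, S), s ↦ os.

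**Proof.** By the formulas of 2.4, $f^*C$ is the preimage f⁻¹C, and $f_*B$ is the least block containing f(B).

(a) The image Im f = Ker g is a block, so it equals Nim f. For any block C, the set f(f⁻¹C) = C ∩ Im f is then a block too.

(b) Here Im f is a block and f induces an isomorphism X/K ≅ Im f. By 2.3(b) and (c), image and preimage give inverse order isomorphisms between the blocks containing K and the blocks contained in Im f. One of the latter contains f(B) if and only if its preimage contains B ∨ K. Hence $f_*B = f(B \vee K)$, and its preimage is B ∨ K.

(c) For a pointed mapping f: G → H between groups, the only possible companion of s is f(s), as one sees by putting x = 1. So f is a morphism if and only if it is a homomorphism. By 2.2.1, the blocks of a group are its subgroups. If K = Ker f, the comparison (G/K, G) → (fG, fG) lies in Σ and is therefore invertible in **Nac**. For an orbit map, the image oS is a block with stabiliser S, and S/S₀ → oS is an isomorphism of S-actions. □

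This proves part (a) of the Main Theorem.

## 3. The categories of fractions

The group of companions provides a canonical fraction for each morphism of **Nac**.

**3.1. The terminal span.** Let f: (X, S) → (Y, T) be in **Nac**, and let $\Gamma_f$ act on X through its first projection, which is surjective. We obtain a span in **Act**

(1) $\quad (X,S) \xleftarrow{\ \sigma_f\ } (X,\Gamma_f) \xrightarrow{\ \tau_f\ } (Y,T), \qquad \sigma_f = (1, \mathrm{pr}_1) \in \Sigma, \quad \tau_f = (f, \mathrm{pr}_2),$

with $f = P\tau_f \circ (P\sigma_f)^{-1}$. Consider any span in **Act** with the same underlying mappings:

(2) $\quad a = (1,\alpha): (X,R) \to (X,S), \qquad b = (f,\beta): (X,R) \to (Y,T).$

Then f(xα(r)) = f(xr) = f(x)β(r), so (α, β) is a homomorphism $R \to \Gamma_f$. The morphism k = (1, (α, β)) satisfies $a = \sigma_f k$ and $b = \tau_f k$.

**3.2. Theorem.** Every functor Φ: **Act** → **C** that inverts Σ factors uniquely as Φ = Φ′P. If **C** is semiexact and Φ is left exact, right exact, exact or short exact, then so is Φ′. The same holds for P: **Gp**₂ → **Ngp**.

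**Proof.** The functor Φ′ must agree with Φ on objects, and must be given on morphisms by

(1) $\quad \Phi'f = \Phi\tau_f \circ (\Phi\sigma_f)^{-1}.$

We take this as its definition. For every span (a, b) as in 3.1.2, the factorisation through k gives

(2) $\quad \Phi b = \Phi'f \circ \Phi a.$

Taking a to be an identity, we get Φ′P = Φ. In particular Φ′ preserves identities.

Given f: (X, S) → (Y, T) and g: (Y, T) → (W, U), form the group

$\quad R = \{(s,t,w) \mid (s,t) \in \Gamma_f,\ (t,w) \in \Gamma_g\},$

acting on X through s. The projection a: (X, R) → (X, S) lies in Σ. The mapping f and the projection (s, t, w) ↦ (t, w) form a morphism $c: (X,R) \to (Y,\Gamma_g)$. By (2), (1) and again (2),

$\quad \Phi'(gf) \circ \Phi a = \Phi(\tau_g c) = \Phi'g \circ \Phi(\sigma_g c) = \Phi'g \circ \Phi'f \circ \Phi a.$

Since Φa is invertible, Φ′ is a functor.

As P is exact and $P\sigma_f$ is invertible, we have $\ker f = P(\sigma_f \circ \ker \tau_f)$ and $\operatorname{cok} f = P(\operatorname{cok} \tau_f)$. By (1), Φ′ therefore preserves kernels if Φ does, and likewise for cokernels. Every short exact sequence of **Nac** is isomorphic to some $(m_B, q_B)$, which comes from a short exact sequence of **Act**. This settles the short exact case.

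If S is transitive on X, so are $\Gamma_f$ and R, because they map onto S. The proof therefore applies to **Gp**₂ as well. □

With 2.4, this proves part (b) of the Main Theorem.

**3.3. The original presentations.** We check that our categories are those of [G1]. Nothing else in the proof depends on this.

A *quasi-homomorphism* φ: (S, S₀) → (T, T₀) is a mapping S → T such that, for all words with exponents ±1,

(1) $\quad s_1^{\varepsilon_1} \cdots s_k^{\varepsilon_k} \in S_0 \ \Rightarrow\ \varphi(s_1)^{\varepsilon_1} \cdots \varphi(s_k)^{\varepsilon_k} \in T_0.$

Two quasi-homomorphisms are *congruent* if T₀φ(s) = T₀ψ(s) for all s. In [G1], a morphism of **Nac** is a pointed mapping f together with a quasi-homomorphism φ such that f(xs) = f(x)φ(s), where φ is taken up to congruence.

Now *any* choice φ of companions satisfies (1). Indeed, the two words form an element (s, t) of the group $\Gamma_f$, and os = o implies ot = f(os) = o. Any two choices are congruent, since oφ(s) = f(os). Forgetting φ is thus an isomorphism onto our **Nac**.

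A morphism of **Ngp**, in [G1], is just a congruence class of quasi-homomorphisms. By (1), sending the coset of the left-hand word to the coset of the right-hand word is a well-defined pointed mapping f. It has φ as a choice of companions, and depends only on the class of φ. So we recover our **Ngp** too.

One correction is involved here. In [G1], 6.3, the objects are introduced as triples (X, S, S₀) where S₀ acts trivially on X. The functor P is then defined by taking S₀ to be the stabiliser of o, which need not act trivially (consider the symmetric group on three points). We have taken as objects the triples on which P takes its values, as the statement of [G1], 6.5 requires. The other triples cannot be kept. For instance, ({o}, S, 1) with S ≠ 1 has more than one endomorphism, so it is not isomorphic to any value of P.

## 4. The homotopy spectral sequence

We single out three properties of the homotopy couple that imply the axioms of 1.3 and pass to the derived couples.

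**4.1. The couple of a tower.** Let $X_k \to X_{k-1}$ be fibrations of pointed spaces with fibres $F_k$, where $X_k$ is a point for k < 0. Put

(1) $\quad D_{np} = \pi_n X_{-p-1} \ \ (n \ge 0), \qquad E_{np} = \pi_{n-1}F_{-p} \ \ (n \ge 2), \qquad E_{1p} = (\pi_0 F_{-p},\ \pi_1 X_{-p-1}).$

The homotopy sequences of the fibrations have the form 1.3.1. Classically, they are exact as sequences of pointed sets, the maps between groups are homomorphisms, $v: D_{1p} \to E_{1p}$ is the orbit map, and the following map ∂ is constant on orbits ([BK], IX.4). All these maps are therefore morphisms of **Nac**, and by 2.5(c):

(i) the sequences are exact as sequences of pointed sets;

(ii) $D_{np}$ is a group for n ≥ 1, and a pointed set for n = 0;

(iii) every v is an exact morphism.

*Any system in* **Nac** *satisfying (i)–(iii) is a quasi-exact couple.* Indeed, 2.5(a) gives the exactness of the sequences and the right modularity of ∂, 2.5(b) gives the left modularity of v, and 2.5(c) gives the exactness of the iterates of u.

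**4.2. The derived couples.** Fix r ≥ 1 and omit the indices n, p. By (ii), $D^r$ is the ordinary image of $u^{r-1}$. For n ≥ 1, consider the following blocks of $D = D_{np}$ and $E = E_{np}$:

(1) $\quad K = \operatorname{Ker} v = \operatorname{Im} u, \qquad N^r = \operatorname{Ker} u^{r-1},$

$\qquad\ B^r = v_*N^r \ \subset\ M = \operatorname{Im} v = \operatorname{Ker} \partial \ \subset\ Z^r = \partial^{-1}D^r.$

Thus $E^r = Z^r/B^r$. Since $N^r$ is a normal subgroup, $K \vee N^r = KN^r$. The exact morphism v is constant on the cosets Kx, so 2.5(b) gives

(2) $\quad B^r = v(KN^r) = v(N^r), \qquad v^{-1}B^r = KN^r.$

By 2.5(c), $u^{r-1}$ induces an isomorphism $D/N^r \cong D^r$, raising p by r − 1. The universal properties of kernels and cokernels now give morphisms of **Nac**

(3) $\quad u^{(r)}: D^r \to D^r, \qquad x \mapsto ux,$

$\qquad\ v^{(r)}: D^r \to E^r, \qquad u^{r-1}x \mapsto [vx],$

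$\qquad\ \partial^{(r)}: E^r \to D^r, \qquad [z] \mapsto \partial z.$

**4.3. Theorem.** For each r ≥ 1 these morphisms form a quasi-exact couple of type r in **Nac**. The differentials

$\quad d^r = v^{(r)}\partial^{(r)}: E^r_{np} \to E^r_{n-1,p-r} \qquad (n \ge 2)$

have null composites, and

(1) $\quad E^{r+1}_{np} \cong \operatorname{Ker} d^r / \operatorname{Nim} d^r \qquad (n \ge 2).$

On the border n = 1, from which no differential starts, $E^{r+1}_{1p}$ is the normal subobject $Z^{r+1}/B^{r+1}$ of $\operatorname{Cok} d^r$.

If the spaces $X_k$ are path-connected, all these couples, extended by zero, are exact couples in **Ngp**, and (1) holds for every n.

**Proof.** We verify (i)–(iii) of 4.1. Property (ii) is clear. For (iii), the isomorphism D/K ≅ M induced by v takes the block $KN^r/K$ to $B^r$. By 2.3(c), $v^{(r)}$ therefore factors as

$\quad D^r \cong D/N^r \twoheadrightarrow D/KN^r \cong M/B^r \rightarrowtail Z^r/B^r,$

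and is exact. Property (i) consists of three equalities of sets, the last of which uses 4.2.2:

$\quad \operatorname{Ker} \partial^{(r)} = M/B^r = \operatorname{Im} v^{(r)},$

$\quad \operatorname{Ker} u^{(r)} = D^r \cap \operatorname{Im} \partial = \partial Z^r = \operatorname{Im} \partial^{(r)},$

$\quad \operatorname{Ker} v^{(r)} = u^{r-1}(KN^r) = u^{r-1}K = D^{r+1} = \operatorname{Im} u^{(r)}.$

So the couple is quasi-exact, and $d^rd^r$ is null. Moreover, in every degree n ≥ 1,

$\quad (\partial^{(r)})^{-1}(\operatorname{Im} u^{(r)}) = Z^{r+1}/B^r,$

$\quad v^{(r)}(\operatorname{Ker} u^{(r)}) = v^{(r)}(u^{r-1}N^{r+1}) = B^{r+1}/B^r.$

By (i), the first block is $\operatorname{Ker} d^r$ when n ≥ 2, and the second is the image of the incoming $d^r$. Their quotient is $E^{r+1}$, by 2.3(c). This proves (1), and shows that deriving the r-th couple once gives the next one. It also gives $\operatorname{Cok} d^r = Z^r/B^{r+1}$, whence the claim on the border.

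Finally, suppose that all the $X_k$ are path-connected. Then $D_{0p}$ is a point, so the orbit map $D_{1p} \to E_{1p}$ is surjective. All the terms are thus transitive and lie in **Ngp**. After extension by zero to all n ∈ ℤ, properties (i) and (iii) persist and every $D^r_{np}$ is a group. By 2.5, the couples are exact. Since $Z^r_{1p} = E_{1p}$ for all r, formula (1) now holds in every degree. □

In the path-connected case $E_{1p}$ is the pair formed by $\pi_1X_{-p-1}$ and the image of $\pi_1X_{-p}$, so we have the couple of [G1], 4.2, with n shifted by one. This completes the proof of the Main Theorem.
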